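\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Xcal}{\mathcal X}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Acal}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kup}{\mathsf K}
\newcommand{\Zup}{\mathsf Z}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Gf}{\mathfrak G}
\newcommand{\VV}{\mathbf V}
\newcommand{\RR}{\mathrm R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\wt}{\widetilde}
\newcommand{\virt}{\mathrm{virt}}
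\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\fib}{fib}

\title[Local-orbifold correspondence for Deligne--Mumford pairs]{The local-orbifold correspondence\\ for Deligne--Mumford pairs and negative contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xcal$ be a smooth proper Deligne--Mumford stack with projective coarse space, and $\Dcal=\Dcal_1+\ldots+\Dcal_n$ a simple normal crossings divisor with nef components and arbitrary stabilisers. We prove that the genus zero virtual classes of $\oplus_i\OO(-\Dcal_i)$, in all twisted sectors, are invariant under root constructions of every order, up to explicit factors. Large roots give a local-orbifold correspondence in which twisted sectors of the local theory become negative contact orders. The proof uses a canonical connection on genus zero curves.
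\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent For a smooth nef divisor in a smooth projective variety, van Garrel, Graber and Ruddat identified the genus zero local theory with the maximal contact relative theory \cite{vGGR}. Battistella, Nabijou, Tseng and You extended this to simple normal crossings divisors, using the orbifold theory of the multi-root stack \cite{BNTY}. They left open what happens on a stack when the divisor has generic stabiliser. Their degeneration argument can fail there, and they suggested that the statement itself would have to change \cite[\S1.3]{BNTY}. We find the statement and prove it.

Fix a nef pair $(\Xcal,\Dcal)$, a curve class $\beta$ with $d_i=\Dcal_i\cdot\beta$, and twisted sectors at markings $x_1,\ldots,x_m$. Let $\Kup$ be the resulting space of genus zero twisted stable maps, and let $a_{ij}\in[0,1)$ be the age of $\OO(\Dcal_i)$ at $x_j$. Suppose that for each $i$ either $d_i>0$ or some $a_{ij}\neq0$, so that the local class is defined.

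Contact orders are rational numbers $\mu_{ij}\equiv a_{ij}\bmod\ZZ$ with $\sum_j\mu_{ij}=d_i$. We call $\mu$ \emph{maximal} if, for each $i$, exactly one $\mu_{ij}$ is positive. Denote this entry by $\mu_i^+$, and let $\nu_i$ be the number of negative $\mu_{ij}$. Set:
\begin{equation}\label{eqn: Loc}
\Loc_\mu(\Xcal|\Dcal)=\prod_{i=1}^n\bigg((-1)^{\sum_j\lceil\mu_{ij}\rceil-1}\prod_{j\,:\,\mu_{ij}\in\ZZ\setminus\{0\}}\ev_j^\star\Dcal_i\bigg)\cap\big[\Kup(\oplus_{i}\OO(-\Dcal_i))\big]^{\virt}.
\end{equation}
For positive integers $\vec r=(r_1,\ldots,r_n)$, let $\Xcal_{\vec r}$ be the multi-root stack, with root divisors $\Dcal_i/r_i$. Let $\rho\colon\Kup_{\vec r}\to\Kup$ be the space of lifts to $\Xcal_{\vec r}$ for which $\OO(\Dcal_i/r_i)$ has age $\mu_{ij}/r_i\bmod \ZZ$ at $x_j$.

\begin{mainthm}[Theorem~\ref{thm: correspondence}]\label{thm: A}
If $\mu$ is maximal and $r_i>\mu_i^+$ for all $i$, then:
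\[\big(\Pi_{i=1}^n r_i^{\nu_i}\big)\,\rho_\star[\Kup_{\vec r}]^{\virt}=\Loc_\mu(\Xcal|\Dcal).\]
\end{mainthm}

The factors $r_i^{\nu_i}$ are the usual normalisation for negative contact orders \cite{FWY,TYsnc}. When $\Xcal$ is a variety and all $\nu_i=0$, this is \cite[Theorem~A]{BNTY}, with an explicit bound on the $r_i$ and without their being coprime. Negative contact orders cannot be avoided in general. If two markings have nonzero age along the same divisor, then a class with non-negative contact orders along that divisor has the wrong dimension (Remark~\ref{rem: dimension}).

Theorem~\ref{thm: A} is the stable range of a statement about roots of every order.

\begin{mainthm}[Theorems~\ref{thm: invariance} and~\ref{thm: correspondence}]\label{thm: B}
If $\mu$ is maximal, then for all positive integers $r_1,\ldots,r_n$:
\[\big(\Pi_{i=1}^n r_i^{\nu_i}\big)\,\rho_\star\Loc_{\mu/\vec r}\,(\Xcal_{\vec r}\,|\,\Dcal/\vec r\,)=\Loc_\mu(\Xcal|\Dcal).\]
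\end{mainthm}

The mechanism is as follows. A line bundle of total degree zero and trivial ages on a genus zero twisted curve has a unique connection with values in the dualising sheaf. The contact orders therefore determine a logarithmic connection on $f^\star\OO(\Dcal_i)$. Applying it to the equation of $\Dcal_i$ gives a section of a vector bundle, and \eqref{eqn: Loc} is the class of the locus where these sections vanish. Extracting roots modifies the universal version of this locus birationally. When the roots are large the bundles upstairs have rank zero, and only $[\Kup_{\vec r}]^{\virt}$ remains.

\subsection*{Negative contact orders and local orbifolds}
Both theorems have consequences when $\Xcal$ is a variety. By Theorem~\ref{thm: A}, a negative contact of any order is equivalent to an insertion of the divisor, provided each divisor has a single positive contact (Corollary~\ref{cor: negative}). By Theorem~\ref{thm: B}, the local classes of a multi-root stack with arbitrarily many twisted insertions are given by a closed formula in terms of the local classes of the variety (Corollary~\ref{cor: local root}).

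\subsection*{Scope}
These results answer the question of \cite{BNTY}, but they fall short of a general local-logarithmic principle. We treat only genus zero, nef divisors and split bundles. For reducible $\Dcal$ the theory that appears is the orbifold one, which differs in general from the logarithmic one \cite{NR,BNTY}.

\subsection*{Relation to previous work}
Gathmann described genus zero relative maps as a locus in the space of absolute maps \cite{Gathmann}. The method of comparing virtual classes through a birational morphism of universal spaces is due to Abramovich, Cadman and Wise \cite{ACW}. Negative contact orders were introduced through root stacks by Fan, Wu and You \cite{FWY}. Our treatment of them, as a refined intersection inside a space with non-negative contact orders, adapts an idea of Battistella, Nabijou and Ranganathan \cite{BNR}. The use of a relative de Rham complex to compare Chern classes goes back to Mumford \cite{Mumford}.

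Numerical comparisons of local and relative theories through $I$-functions appear in \cite{FTY,TYmirror}, and relative invariants of stacks are compared with root stack invariants in \cite[Appendix~A]{You}. For varieties, Wang and You handle several positive contacts and non-nef divisors, using a projective bundle in place of the local target \cite{WY}.

\subsection*{User's guide}
In \S\ref{sec: one} we construct the flat locus and reduce both theorems to a statement about one smooth divisor, following the rank reduction strategy of \cite{BNTY}. That statement is proved in \S\ref{sec: two}. The corollaries and a numerical check are in \S\ref{sec: three}. We work over $\mathbb C$, with rational Chow groups.

\section{Flat sections and rank reduction}\label{sec: one}

\subsection{Geometric setup}
Let $\Xcal$ be a smooth proper Deligne--Mumford stack with projective coarse space. Let $\Dcal=\Dcal_1+\ldots+\Dcal_n$ be a simple normal crossings divisor with each $L_i=\OO(\Dcal_i)$ nef, and let $s_i$ be the section of $L_i$ defining $\Dcal_i$.

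We use twisted stable maps as in \cite{AV,AGV}, without trivialising the marking gerbes. If the $j$th gerbe $\Sigma_j$ has order $e_j$, write $x_j=e_j\Sigma_j$. Then $cx_j$ is a Cartier divisor of degree $c$ whenever $ce_j\in\ZZ$. A line bundle has age $a\in[0,1)$ at $x_j$ if it is isomorphic to $\OO(ax_j)$ near $\Sigma_j$.

Let $\Kup\subseteq\Kup_{0,m}(\Xcal,\beta)$ be an open and closed substack on which the orders $e_j$ and the ages $a_{ij}$ of $f^\star L_i$ are constant. Fix maximal contact orders $\mu$. Since $d_i\geq0$, we have $|\mu_{ij}|\leq\mu_i^+$ for all $j$.

A twisted stable map to $\Xcal_{\vec r}$ induces one to $\Xcal$ by passing to the relative coarse curve. No component is contracted, because the two targets have the same coarse space. This defines $\rho\colon\Kup_{\vec r}\to\Kup$. By representability, the order of the $j$th marking on $\Kup_{\vec r}$ is the least common multiple of $e_j$ and the denominators of the $\mu_{ij}/r_i$. Thus
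\[(\Xcal_{\vec r},\ \Dcal/\vec r,\ \Kup_{\vec r},\ \mu/\vec r\,)\]
again satisfies the hypotheses of this subsection.

\subsection{The canonical connection}\label{sec: connection}
Fix one divisor and drop the index $i$. Put:
\[J=\{j:\mu_j<0\},\qquad \nu=|J|,\qquad \Sigma=\sum_{j\,:\,\mu_j\neq0}\Sigma_j.\]
Let $\Pf$ be the stack of pairs $(\Ccal,L)$, where $\Ccal$ is a genus zero prestable twisted curve with marking orders $e_j$, and $L$ is a line bundle of degree $d$ with ages $a_j$ and non-negative degree on every component. Let $\pi$ be the universal curve and $\omega$ its dualising sheaf.

The stack of twisted curves is smooth with normal crossings boundary \cite{Olsson}, and line bundles on curves are unobstructed. Hence $\Pf$ is smooth, and the locus of curves with $\delta$ nodes has codimension $\delta$.

The line bundle
\[N=L\big(-\textstyle\sum_j\mu_jx_j\big)\]
has total degree zero and all ages zero. It is therefore trivial on every smooth fibre of $\pi$. By a connection we mean one relative to the base, for the derivation $\OO\to\Omega_\pi\to\omega$.

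\begin{lemma}\label{lem: connection}
There is a connection $\nabla\colon N\to N\otimes\omega$. It is unique, and remains unique after any base change.
\end{lemma}

\begin{proof}
Connections form a torsor under $\omega$. In genus zero $\RR\pi_\star\omega=\OO[-1]$, which gives uniqueness. By descent, it suffices to prove existence over an affine scheme $T$ smooth over $\Pf$. The class of the torsor lies in $H^1(\Ccal_T,\omega)=\Gamma(T,\OO_T)$, compatibly with base change. This function vanishes wherever the fibre is smooth, since $N$ is trivial there. Such points are dense and $T$ is reduced, so the function is zero.
\end{proof}

Twisting by $\sum_j\mu_jx_j$ gives a logarithmic connection $\nabla\colon L\to L\otimes\omega(\Sigma)$. Define:
\[E=\pi_\star\big(L\otimes\omega(\Sigma)\big).\]

\begin{lemma}\label{lem: bundle}
We have $\RR^1\pi_\star(L\otimes\omega(\Sigma))=0$, and $E$ is a vector bundle of rank $\sum_j\lfloor\mu_j\rfloor+\nu$. If $d>0$ or some $a_j\neq0$, then $\pi_\star L^\vee=0$, the sheaf $\RR^1\pi_\star L^\vee$ is a vector bundle of rank $\sum_j\lceil\mu_j\rceil-1$, and there is an exact sequence:
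\begin{equation}\label{eqn: residue}
0\to(\RR^1\pi_\star L^\vee)^\vee\to E\to\bigoplus_{j\,:\,\mu_j\in\ZZ\setminus\{0\}}\pi_\star(L|_{\Sigma_j})\to0.
\end{equation}
\end{lemma}

\begin{proof}
On each component of a fibre, $L^\vee$ has degree at most zero. By connectedness, a section of $L^\vee$ on the fibre is either zero or nowhere zero. Since $\Sigma\neq\emptyset$ we get $H^0(L^\vee(-\Sigma))=0$, and Serre duality gives the first claim. Under the extra hypothesis $L$ is nontrivial on every fibre, so $H^0(L^\vee)=0$ as well.

The ranks may be computed on a smooth fibre. There $L\otimes\omega(\Sigma)$ and $L^\vee$ push forward to line bundles on the coarse curve $\mathbb P^1$, of degrees $\sum_j\lfloor\mu_j\rfloor+\nu-1$ and $-\sum_j\lceil\mu_j\rceil$ respectively.

For \eqref{eqn: residue}, push forward the residue sequence $0\to L\otimes\omega\to L\otimes\omega(\Sigma)\to L|_\Sigma\to0$ and apply Serre duality. The sheaf $\pi_\star(L|_{\Sigma_j})$ is a line bundle if $a_j=0$ and vanishes otherwise.
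\end{proof}

\begin{remark}\label{rem: coarsening}
Let $q\colon\Ccal'\to\Ccal$ be a partial coarsening of twisted curves. Then $\RR q_\star\OO=\OO$ and $\RR q_\star\omega'(\Sigma')=\omega(\Sigma)$, compatibly with differentiation. By uniqueness, the connection on $q^\star L$ is pulled back from $L$. So the bundle $E$ and the map $\nabla\colon\pi_\star L\to E$ can be computed on either curve.
\end{remark}

\subsection{Root invariance}
Applying \S\ref{sec: connection} to $f^\star L_i$ produces a vector bundle $E_i$ on $\Kup$ with a section $\nabla(f^\star s_i)$. Write $0_{E_i}^!$ for the refined Gysin map to its zero locus. The \textbf{flat locus} and its virtual class are:
\[\Zup_\mu(\Xcal|\Dcal)=\{\nabla(f^\star s_i)=0\text{ for all }i\}\subseteq\Kup,\qquad[\Zup_\mu(\Xcal|\Dcal)]^{\virt}=0_{E_1}^!\cdots0_{E_n}^![\Kup]^{\virt}.\]
On a smooth curve, a nonzero flat section of $f^\star L_i$ has divisor $\sum_j\mu_{ij}x_j$. On any curve, a flat section vanishes at $x_j$ whenever $\mu_{ij}\neq0$, because the connection has nonzero residue there. Those markings therefore map to $\Dcal_i$ along the flat locus, so the following identity can also be paired with insertions from the divisors.

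\begin{theorem}\label{thm: invariance}
For all positive integers $r_1,\ldots,r_n$, the morphism $\rho$ preserves flat loci, and in the Chow group of $\Zup_\mu(\Xcal|\Dcal)$ we have:
\[\big(\Pi_{i=1}^n r_i^{\nu_i}\big)\,\rho_\star[\Zup_{\mu/\vec r}\,(\Xcal_{\vec r}\,|\,\Dcal/\vec r\,)]^{\virt}=[\Zup_\mu(\Xcal|\Dcal)]^{\virt}.\]
\end{theorem}

\begin{proof}
The multi-root stack is built by rooting one divisor at a time, and each intermediate stack satisfies our hypotheses. We may therefore assume $\vec r=(r,1,\ldots,1)$. Let $E_i'$ denote the bundles on $\Kup_{\vec r}$. Theorem~\ref{thm: smooth} below, applied to $(\Xcal,\Dcal_1)$, gives
\[r^{\nu_1}\rho_\star0^!_{E_1'}[\Kup_{\vec r}]^{\virt}=0^!_{E_1}[\Kup]^{\virt}\]
on the zero locus of $\nabla(f^\star s_1)$. For $i\geq2$ the bundle $E_i'$ and its section are pulled back from $\Kup$, by Remark~\ref{rem: coarsening}. Now apply $0_{E_2}^!\cdots0_{E_n}^!$, which commutes with $\rho_\star$.
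\end{proof}

\subsection{Local-orbifold correspondence}
Assume that for each $i$ either $d_i>0$ or some $a_{ij}\neq0$. The local class is then:
\[[\Kup(\oplus_i\OO(-\Dcal_i))]^{\virt}=\Pi_{i=1}^n\e(\RR^1\pi_\star f^\star L_i^\vee)\cap[\Kup]^{\virt}.\]

\begin{theorem}\label{thm: correspondence}
For every $\vec r$ we have:
\[\big(\Pi_{i=1}^n r_i^{\nu_i}\big)\,\rho_\star\Loc_{\mu/\vec r}\,(\Xcal_{\vec r}\,|\,\Dcal/\vec r\,)=\Loc_\mu(\Xcal|\Dcal).\]
If $r_i>\mu_i^+$ for all $i$, then $\Loc_{\mu/\vec r}\,(\Xcal_{\vec r}\,|\,\Dcal/\vec r\,)=[\Kup_{\vec r}]^{\virt}$.
\end{theorem}

\begin{proof}
When $a_{ij}=0$, the line bundle $\pi_\star(f^\star L_i|_{\Sigma_j})$ has first Chern class $\ev_j^\star\Dcal_i$. So \eqref{eqn: residue} shows that
\[\Loc_\mu(\Xcal|\Dcal)=\Pi_{i=1}^n\e(E_i)\cap[\Kup]^{\virt}.\]
This is the pushforward to $\Kup$ of the class of the flat locus. Our assumption on degrees and ages is inherited by $\Xcal_{\vec r}$, so the same holds there. The first claim now follows from Theorem~\ref{thm: invariance}.

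If $r_i>\mu_i^+$, then $\lfloor\mu_{ij}/r_i\rfloor$ is $-1$ for the $\nu_i$ negative entries and $0$ for the others. By Lemma~\ref{lem: bundle}, the bundles $E_i'$ on $\Kup_{\vec r}$ have rank zero. This gives the second claim.
\end{proof}

\section{Root invariance for a smooth divisor}\label{sec: two}

\noindent Now take $n=1$, and order the markings so that $\mu_1>0$. We keep the notation of \S\ref{sec: connection}. Objects attached to the $r$th root stack and the contact orders $\mu/r$ carry a prime. In particular $\Kup'=\Kup_r$.

\begin{theorem}\label{thm: smooth}
The morphism $\rho\colon\Kup'\to\Kup$ preserves flat loci, and on $\Zup_\mu(\Xcal|\Dcal)$ we have:
\[r^\nu\rho_\star0^!_{E'}[\Kup']^{\virt}=0^!_E[\Kup]^{\virt}.\]
\end{theorem}

We prove the corresponding identity for the universal target $\Acal=[\mathbb A^1/\mathbb G_m]$ and then pull it back.

\subsection{Setting up the universal spaces}
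Mapping stacks carry their usual derived structures, which induce the usual obstruction theories \cite{STV}. We use the following standard properties of the virtual pullback along a quasi-smooth morphism of Deligne--Mumford type \cite{Manolache,Khan}. It acts after any base change, respects composition, commutes with other virtual pullbacks, and commutes with proper pushforward. A quasi-smooth stack whose dimension equals its virtual dimension is classical, and its virtual class is its fundamental class.

All Artin stacks below have affine stabilisers. We use the Chow groups of \cite{Kresch}, with pushforward along proper morphisms of Deligne--Mumford type as in \cite[Appendix~B]{BS}. We may replace $\Pf$ by an open substack of finite type containing the image of $\Kup$.

For a perfect complex $F$ of amplitude $[0,1]$ on $\Pf$, let $\VV(F)$ be its derived space of sections. It is quasi-smooth over $\Pf$, of relative virtual dimension $\operatorname{rk}F$. The classical fibre over a point $p$ is $H^0(F|_p)$.

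The connection is linear over the base, so it induces a morphism $\RR\pi_\star L\to E$. Since $E$ is a vector bundle, the fibre
\[F=\fib(\RR\pi_\star L\to E)\]
has amplitude $[0,1]$. Set:
\[\Sf=\VV(\RR\pi_\star L),\qquad\Gf=\VV(F).\]
Then $\Sf$ parametrises triples $(\Ccal,L,s)$, that is, maps to $\Acal$. The stack $\Gf$ is the derived zero locus of $\nabla s$, so:
\begin{equation}\label{eqn: G in S}
[\Gf]^{\virt}=0_E^![\Sf]^{\virt}.
\end{equation}

\subsection{Removing the negative contact orders}
Consider:
\[\wt L=L\big(\textstyle\sum_{j\in J}|\mu_j|x_j\big)=N(\mu_1x_1).\]
This bundle also has non-negative degree on every component. It carries the connection associated to the contact orders $(\mu_1,0,\ldots,0)$. The constructions above give:
\[\wt E=\pi_\star(\wt L\otimes\omega(\Sigma_1)),\qquad\wt F=\fib(\RR\pi_\star\wt L\to\wt E),\qquad\wt\Gf=\VV(\wt F).\]
For $j\in J$, the bundle $\wt L$ agrees with $N$ near $\Sigma_j$ and has age zero there. Hence $\Lambda_j=\pi_\star(N|_{\Sigma_j})$ is a line bundle. Evaluating the universal section at $\Sigma_j$ gives a section $t_j$ of $\Lambda_j$ on $\wt\Gf$.

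\begin{lemma}\label{lem: punctures}
The stack $\Gf$ is the derived zero locus of $(t_j)_{j\in J}$ in $\wt\Gf$. In particular:
\[[\Gf]^{\virt}=\big(\Pi_{j\in J}\,0^!_{\Lambda_j}\big)[\wt\Gf]^{\virt}.\]
\end{lemma}

\begin{proof}
Let $\Sigma_J=\sum_{j\in J}\Sigma_j$. There are inclusions of two-term complexes, each with differential $\nabla$:
\[\big[L\to L\otimes\omega(\Sigma)\big]\ \subseteq\ \big[\wt L(-\Sigma_J)\to\wt L\otimes\omega(\Sigma_1)\big]\ \subseteq\ \big[\wt L\to\wt L\otimes\omega(\Sigma_1)\big].\]
We claim that the first inclusion is a quasi-isomorphism. It is an equality away from $\Sigma_J$. Near $\Sigma_j$, choose an \'etale coordinate $z$ and put $b=e_j|\mu_j|$, a positive integer. The quotient complex is:
\[z\wt L/z^b\wt L\to(\wt L/z^{b-1}\wt L)\,dz.\]
The connection on $\wt L$ has no pole at $\Sigma_j$. If we filter by order of vanishing, the graded pieces of the differential are therefore $z^c\mapsto cz^{c-1}dz$ for $1\leq c\leq b-1$. These are isomorphisms, which proves the claim.

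The second inclusion has quotient $\wt L|_{\Sigma_J}$. Pushing forward gives an exact triangle $F\to\wt F\to\oplus_{j\in J}\Lambda_j$, and the lemma follows.
\end{proof}

\subsection{The dimension count}

\begin{lemma}\label{lem: dimension}
Over the locus of smooth curves, $\wt\Gf$ is the total space of a line bundle. This open substack is dense in $\wt\Gf$. The stack $\wt\Gf$ is classical, and $[\wt\Gf]^{\virt}=[\wt\Gf]$.
\end{lemma}

\begin{proof}
On a smooth fibre, trivialise $N$ and choose a coordinate $w$ on the coarse curve with its pole at $x_1$. Sections of $\wt L$ are polynomials in $w$ of degree at most $\lfloor\mu_1\rfloor$, and $H^1(\wt L)=0$. The fibre of $\wt E$ consists of the forms $p(w)\,dw$ with $\deg p<\lfloor\mu_1\rfloor$. The map $\nabla$ is differentiation, which is surjective with one-dimensional kernel. So $\wt F$ is a line bundle over the locus of smooth curves, and $\wt\Gf$ has virtual dimension $\dim\Pf+1$.

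Now let $\Ccal$ have $\delta\geq1$ nodes, and hence $\delta+1$ components. We claim that its flat sections span a space of dimension at most $\delta$. On each component they span a space of dimension at most one. If the claim fails, then for every component there is a flat section which is nonzero on it and zero on all the others.

Take two adjacent components, and an \'etale chart $uv=0$ at their common node. In a local frame,
\[\nabla=d+h\,\frac{du}{u}=d-h\,\frac{dv}{v}\]
for a regular function $h$. A nonzero flat section on the $u$-branch vanishes at the node to order $-h(0)$. One on the $v$-branch vanishes to order $h(0)$. Both orders must be positive, since each section extends by zero across the node. This is impossible, which proves the claim.

The $\delta$-nodal locus has codimension $\delta$. The part of $\wt\Gf$ over singular curves therefore has dimension at most $\dim\Pf$. Every irreducible component of $\wt\Gf$ has dimension at least the virtual dimension $\dim\Pf+1$, so every component meets the locus of smooth curves. Thus $\wt\Gf$ has the expected dimension, and the remaining assertions follow.
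\end{proof}

\subsection{Extracting roots}
Let $\Pf'$ be the stack parametrising:
\begin{itemize}
\item an object $(\Ccal,L)$ of $\Pf$ and a partial coarsening $q\colon\Ccal'\to\Ccal$;
\item a line bundle $M$ on $\Ccal'$ with ages $\mu_j/r\bmod\ZZ$, such that $\Ccal'\to\Ccal\times B\mathbb G_m$ is representable;
\item an isomorphism $M^{\otimes r}\cong q^\star L$.
\end{itemize}
Such data are twisted stable maps to the gerbe of $r$th roots of $L$ over $\Ccal$ which induce an isomorphism of coarse pointed curves. So $\Pf'\to\Pf$ is proper and of Deligne--Mumford type \cite[Theorem~1.4.1]{AV}.

A partial coarsening is determined by the orders of its stabilisers, and it deforms uniquely with $\Ccal'$. Hence $\Pf'$ is \'etale over the stack of pairs $(\Ccal',M)$. Everything above therefore applies to $M$ and the contact orders $\mu/r$. We obtain $N'$, $E'$, $\Lambda_j'$ and $t_j'$, together with stacks $\Sf'$, $\Gf'$ and $\wt\Gf'$ over $\Pf'$. Lemmas~\ref{lem: punctures} and~\ref{lem: dimension} hold for them.

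We have $(N')^{\otimes r}=q^\star N$, and this identification respects the connections by Lemma~\ref{lem: connection}. The $r$th power of a flat section is therefore flat, and it descends to $\Ccal$. This defines morphisms of classical stacks:
\[\wt\tau\colon\wt\Gf'\to\wt\Gf,\qquad\tau\colon\Gf'\to\Gf.\]

\begin{lemma}\label{lem: universal}
The morphisms $\wt\tau$ and $\tau$ are proper, and $r^\nu\tau_\star[\Gf']^{\virt}=[\Gf]^{\virt}$.
\end{lemma}

\begin{proof}
The morphism $\wt\Gf'\to\wt\Gf\times_{\Pf}\Pf'$ is a map of cones over $\Pf'$, homogeneous of degree $r$. Twisted curves are reduced, so the preimage of the vertex is set-theoretically the vertex. By the graded Nakayama lemma, this map is finite. Hence $\wt\tau$ is proper, and so is its restriction $\tau$.

Over the locus of smooth curves, $N$ and $N'$ are pulled back from the line bundles $\wt F$ and $\wt F'$. There $\Pf'$ is the gerbe of $r$th roots of $\wt F$, with tautological root $\wt F'$, and $\wt\tau$ is the $r$th power map. It is an isomorphism away from the zero sections. By Lemma~\ref{lem: dimension} these open substacks are dense on both sides, so:
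\[\wt\tau_\star[\wt\Gf']=[\wt\Gf].\]

The pair $(\Lambda_j,t_j)$ pulls back to the $r$th power of $(\Lambda_j',t_j')$. On cycles of $\wt\Gf'$ we thus have $0^!_{\Lambda_j}=r\cdot0^!_{\Lambda_j'}$, as operations with the same support. Lemma~\ref{lem: punctures} now gives:
\[[\Gf]^{\virt}=\big(\Pi_{j\in J}\,0^!_{\Lambda_j}\big)\wt\tau_\star[\wt\Gf']=r^\nu\tau_\star\big(\Pi_{j\in J}\,0^!_{\Lambda'_j}\big)[\wt\Gf']=r^\nu\tau_\star[\Gf']^{\virt}.\qedhere\]
\end{proof}

\subsection{Virtual pullback}

\begin{proof}[Proof of Theorem~\ref{thm: smooth}]
Since $\Dcal$ is smooth, the morphism $\Xcal\to\Acal$ is smooth, with relative tangent bundle $T_{\Xcal}(-\log\Dcal)$. The induced morphism $\varphi\colon\Kup\to\Sf$ has relative tangent complex $\RR\pi_\star f^\star T_{\Xcal}(-\log\Dcal)$. It is therefore quasi-smooth, and $[\Kup]^{\virt}=\varphi^![\Sf]^{\virt}$.

The root stack is the pullback of $\Xcal\to\Acal$ along the $r$th power map of $\Acal$. This gives a square:
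\[\begin{tikzcd}
\Kup'\ar[r,"\rho"]\ar[d,"\varphi'"']&\Kup\ar[d,"\varphi"]\\
\Sf'\ar[r]&\Sf.
\end{tikzcd}\]
It is cartesian on classical truncations. Indeed, a lift of $f$ to the root stack is an $r$th root of $(f^\star L,f^\star s)$ on a twisted curve $\Ccal'\to\Ccal$, and the lift is representable exactly when $\Ccal'\to\Ccal\times B\mathbb G_m$ is. Since $\RR q_\star\OO=\OO$, the natural map between the relative tangent complexes of $\varphi'$ and $\varphi$ is an isomorphism. So the square is cartesian as a diagram of derived stacks, and $[\Kup']^{\virt}=\varphi^![\Sf']^{\virt}$.

The flat loci are the preimages of $\Gf'$ and $\Gf$, so $\rho$ preserves them. Using \eqref{eqn: G in S} on both sides, and Lemma~\ref{lem: universal} in the middle, we conclude:
\[r^\nu\rho_\star0^!_{E'}[\Kup']^{\virt}=r^\nu\rho_\star\varphi^![\Gf']^{\virt}=\varphi^!\big(r^\nu\tau_\star[\Gf']^{\virt}\big)=\varphi^![\Gf]^{\virt}=0_E^![\Kup]^{\virt}.\qedhere\]
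\end{proof}

\section{Twisted sectors and negative contact orders}\label{sec: three}

\subsection{Twisted sectors of the local theory}
Suppose that $\Kup$ is nonempty, so that $d_i-\sum_ja_{ij}\in\ZZ$ by Riemann--Roch. Let $T_i=\{j:a_{ij}\neq0\}$, and assume that every $T_i$ is nonempty. Choose $j_i\in T_i$ and set:
\begin{equation}\label{eqn: standard contacts}
\mu_{ij}=0\ \ (j\notin T_i),\qquad\mu_{ij}=a_{ij}-1\ \ (j\in T_i\setminus\{j_i\}),\qquad\mu_{ij_i}=d_i-\sum_{j\neq j_i}\mu_{ij}.
\end{equation}
The last entry is non-negative and congruent to $a_{ij_i}$, hence positive. So $\mu$ is maximal, and none of its entries is a nonzero integer. Theorem~\ref{thm: A} then identifies the local class itself, up to sign, with the orbifold class for these contact orders. No divisor insertion is needed.

\begin{remark}\label{rem: dimension}
Take $n=1$, and suppose that $k$ markings have nonzero age. The local obstruction bundle has rank $d-\sum_ja_j+k-1$. For non-negative contact orders and large $r$, the root line bundle has Euler characteristic one. The orbifold class then has codimension $\chi(f^\star L)-1=d-\sum_ja_j$ relative to $[\Kup]^{\virt}$. If $k\geq2$ its dimension exceeds that of the local class, and no insertion on the local side can match them. The $k-1$ negative entries in \eqref{eqn: standard contacts} account exactly for the difference.
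\end{remark}

\subsection{Pairs of varieties}
Let $(X,D)$ be a nef simple normal crossings pair with $X$ a smooth projective variety, and suppose all $d_i>0$.

\begin{corollary}\label{cor: negative}
Let $\mu$ be maximal and $r_i>\mu_i^+$. Let $\Kup^{\max}_{\vec r}$ be the space obtained by replacing each negative $\mu_{ij}$ by $0$ and each $\mu_i^+$ by $d_i$. Then on $\Kup_{0,m}(X,\beta)$:
\[\big(\Pi_{i=1}^nr_i^{\nu_i}\big)\,\rho_\star[\Kup_{\vec r}]^{\virt}=\bigg(\prod_{\mu_{ij}<0}\ev_j^\star D_i\bigg)\cap\rho_\star[\Kup^{\max}_{\vec r}]^{\virt}.\]
In particular, the left-hand side does not depend on the sizes of the negative contact orders.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: A} to both sets of contact orders. All $\mu_{ij}$ are integers, so the sign in \eqref{eqn: Loc} is $\Pi_i(-1)^{d_i-1}$ in both cases.
\end{proof}

For smooth $D$, the left-hand side is the relative class with negative contact orders of \cite{FWY}. By \cite{BNR} it also computes the refined punctured invariants.

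\begin{corollary}\label{cor: local root}
Let $\vec r$ be arbitrary. Consider a nonempty space $\Kup_{\vec r}$ of genus zero maps to the multi-root stack of $(X,D)$, with prescribed ages $b_{ij}\in[0,1)$ for $\OO(D_i/r_i)$. Let $T_i=\{j:b_{ij}\neq0\}$ and suppose $k_i=|T_i|\geq1$ for all $i$. Put $h_i=d_i/r_i-\sum_jb_{ij}+k_i-1$. Then:
\[\rho_\star\big[\Kup_{\vec r}(\oplus_i\OO(-D_i/r_i))\big]^{\virt}=\prod_{i=1}^n\bigg(\frac{(-1)^{h_i+d_i-1}}{r_i^{k_i-1}}\prod_{j\in T_i}\ev_j^\star D_i\bigg)\cap\big[\Kup_{0,m}(\oplus_i\OO_X(-D_i),\beta)\big]^{\virt}.\]
\end{corollary}

\begin{proof}
Choose the contact orders $\mu/\vec r$ on the root stack by \eqref{eqn: standard contacts}. Then $\nu_i=k_i-1$ and $\sum_j\lceil\mu_{ij}/r_i\rceil-1=h_i$. The $\mu_{ij}$ are integers, nonzero exactly when $j\in T_i$. Substitute into Theorem~\ref{thm: B}.
\end{proof}

\begin{example}
Take $X=\mathbb P^1$, $D$ a point, $r=2$ and $d=1$, with $2g+1$ markings of age $1/2$, where $g\geq1$. Then $h=g$. By the divisor equation, Corollary~\ref{cor: local root} gives the local invariant $(-1)^g/4^g$.

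Localisation gives an independent check. The only fixed locus is $\Kup_{0,2g+2}(B\mu_2)$, which parametrises a contracted curve attached to the degree one component by a twisted node. Choose weights $w$ and $-w$ on the tangent and fibre directions at the stacky point. By Mumford's relation the two Hodge factors multiply to $(-1)^gw^{2g}$. The invariant is therefore
\[\int_{\Kup_{0,2g+2}(B\mu_2)}\frac{(-1)^gw^{2g}}{w-\psi/2}=(-1)^g\cdot\frac12\cdot\frac1{2^{2g-1}}=\frac{(-1)^g}{4^g},\]
where $\psi$ is the cotangent class of the coarse curve at the node.
\end{example}

\footnotesize
\begin{thebibliography}{vGGR19}

\bibitem[ACW17]{ACW}
D.~Abramovich, C.~Cadman, and J.~Wise.
Relative and orbifold Gromov--Witten invariants.
{\em Algebr. Geom.}, 4(4):472--500, 2017.

\bibitem[AGV08]{AGV}
D.~Abramovich, T.~Graber, and A.~Vistoli.
Gromov--Witten theory of Deligne--Mumford stacks.
{\em Amer. J. Math.}, 130(5):1337--1398, 2008.

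\bibitem[AV02]{AV}
D.~Abramovich and A.~Vistoli.
Compactifying the space of stable maps.
{\em J. Amer. Math. Soc.}, 15(1):27--75, 2002.

\bibitem[BNR24]{BNR}
L.~Battistella, N.~Nabijou, and D.~Ranganathan.
Logarithmic negative tangency and root stacks.
arXiv:2402.08014.

\bibitem[BNTY21]{BNTY}
L.~Battistella, N.~Nabijou, H.-H. Tseng, and F.~You.
The local-orbifold correspondence for simple normal crossings pairs.
arXiv:2103.09299.

\bibitem[BS22]{BS}
Y.~Bae and J.~Schmitt.
Chow rings of stacks of prestable curves I. With an appendix by the authors and J.~Skowera.
{\em Forum Math. Sigma}, 10, 2022.

\bibitem[FTY19]{FTY}
H.~Fan, H.-H. Tseng, and F.~You.
Mirror theorems for root stacks and relative pairs.
{\em Selecta Math. (N.S.)}, 25(4):Paper No.~54, 2019.

\bibitem[FWY20]{FWY}
H.~Fan, L.~Wu, and F.~You.
Structures in genus-zero relative Gromov--Witten theory.
{\em J. Topol.}, 13(1):269--307, 2020.

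\bibitem[Gat02]{Gathmann}
A.~Gathmann.
Absolute and relative Gromov--Witten invariants of very ample hypersurfaces.
{\em Duke Math. J.}, 115(2):171--203, 2002.

\bibitem[Kha19]{Khan}
A.~A. Khan.
Virtual fundamental classes of derived stacks I.
arXiv:1909.01332.

\bibitem[Kre99]{Kresch}
A.~Kresch.
Cycle groups for Artin stacks.
{\em Invent. Math.}, 138(3):495--536, 1999.

\bibitem[Man12]{Manolache}
C.~Manolache.
Virtual pull-backs.
{\em J. Algebraic Geom.}, 21(2):201--245, 2012.

\bibitem[Mum83]{Mumford}
D.~Mumford.
Towards an enumerative geometry of the moduli space of curves.
In {\em Arithmetic and geometry, Vol.~II}, pages 271--328. Birkh\"auser, 1983.

\bibitem[NR22]{NR}
N.~Nabijou and D.~Ranganathan.
Gromov--Witten theory with maximal contacts.
{\em Forum Math. Sigma}, 10:Paper No.~e5, 2022.

\bibitem[Ols07]{Olsson}
M.~Olsson.
(Log) twisted curves.
{\em Compos. Math.}, 143(2):476--494, 2007.

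\bibitem[STV15]{STV}
T.~Sch\"urg, B.~To\"en, and G.~Vezzosi.
Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes.
{\em J. Reine Angew. Math.}, 702:1--40, 2015.

\bibitem[TY20a]{TYsnc}
H.-H. Tseng and F.~You.
A Gromov--Witten theory for simple normal-crossing pairs without log geometry.
arXiv:2008.04844.

\bibitem[TY20b]{TYmirror}
H.-H. Tseng and F.~You.
A mirror theorem for multi-root stacks and applications.
arXiv:2006.08991.

\bibitem[vGGR19]{vGGR}
M.~van Garrel, T.~Graber, and H.~Ruddat.
Local Gromov--Witten invariants are log invariants.
{\em Adv. Math.}, 350:860--876, 2019.

\bibitem[WY26]{WY}
Y.~Wang and F.~You.
Gromov--Witten theory of smooth pairs via projective bundles.
arXiv:2611.40305.

\bibitem[You19]{You}
F.~You.
Relative Gromov--Witten invariants and the enumerative meaning of mirror maps for toric Calabi--Yau orbifolds.
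arXiv:1905.03885.

\end{thebibliography}

\end{document}
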